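\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}

\title[Small genus knots in lens spaces]{A short proof that small genus knots in lens spaces have small bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker proved that a knot of order $s$ and genus $g$ in a lens space has bridge number at most $1$ if $s\ge 4g-1$ and its Seifert surfaces have connected boundary. We give a short proof, based on a lower bound for the number of Scharlemann cycles. It applies to any Seifert surface $S$ with $s>-2\chi(S)$, and so also answers Baker's question about surfaces with several boundary components.
\end{abstract}

\maketitle

\section{Statement of results}

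Let $X$ be a lens space with $H_1(X)\cong\Z/r$, $r>0$, and let $K$ be a knot in $X$. The \emph{order} $s$ of $K$ is the order of its homology class, so $s\le r$. A \emph{Seifert surface} for $K$ is a connected oriented surface $S$, properly embedded in the exterior of $K$, whose boundary curves are coherently oriented and together meet the meridian $s$ times. The least genus of such a surface is the \emph{genus} of $K$.

The Heegaard torus of $X$ is unique up to isotopy \cite{BO}. The knot has \emph{bridge number at most $1$} if it can be isotoped into this torus, or so as to meet each of the two Heegaard solid tori in a single trivial (that is, boundary parallel) arc. Our purpose is to reprove the following theorem.

\begin{thm}[Baker {\cite[Theorem 1.1]{Baker}}]\label{thm:baker}
Suppose that a knot $K$ in a lens space has order $s$ and genus $g$, and that its Seifert surfaces have connected boundary. If $s\ge 4g-1$, then $K$ has bridge number at most $1$.
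\end{thm}

A surface of genus $g$ with one boundary component has $-2\chi=4g-2$. Hence Theorem~\ref{thm:baker} is a special case of the next statement, which answers \cite[Question~1.8]{Baker}.

\begin{thm}\label{thm:main}
Let $K$ be a knot of order $s$ in a lens space. If $K$ has a Seifert surface $S$, with any number of boundary components, such that $s>-2\chi(S)$, then $K$ has bridge number at most $1$.
\end{thm}

\subsection{Earlier work}
Theorem~\ref{thm:baker} gives the Berge conjecture for lens space surgeries of order at least $4g-1$ \cite[Theorem~1.2]{Baker}; see \cite{SS} for the current state of that conjecture. We know of no proof other than Baker's, which builds on work of Goda and Teragaito \cite{GT} and takes about a hundred pages. It finds one bigon or trigon for each point in which $K$ meets a thick level, classifies these faces, and converts them into thinning isotopies. Separate arguments treat levels with four and with six points, and the case $r=3$. The method is extended to higher genus splittings in \cite{BGL}.

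In the language of Calegari and Gordon \cite{CG}, the hypothesis of Theorem~\ref{thm:main} is that $K$ has rational genus less than $1/4$. They classify the knots in lens spaces of rational genus less than $1/24$.

\subsection{Sources of the argument}
The new point is to use how \emph{many} Scharlemann cycles there are. There are more than $s/2$, and they leave very little room for anything else. We therefore need no classification of trigons and no thinning isotopies beyond those in Gabai's lemma.

The count itself, Lemma~\ref{lem:count}, is a version of Chen's count of descending edges in his proof of the spectral gap for stable commutator length \cite{Chen}; see also Duncan--Howie \cite{DH} and Ivanov--Klyachko \cite{IK}. It can also be viewed as a quantitative form of the lemma of Hayashi and Motegi that every $x$-face contains a Scharlemann cycle \cite{HM}.

The following ideas are borrowed as well, although we prove what we use. Scharlemann cycles and the lens space summands they produce are standard \cite{CGLS}. Lemma~\ref{lem:block} and the first two assertions of Lemma~\ref{lem:twoarcs} extend \cite[Lemmas 2.1, 2.3 and 2.4]{GT}. Excluding an extended Scharlemann cycle by finding a surface with fewer punctures, as in Lemma~\ref{lem:extended}, is a familiar device for essential surfaces \cite{GL}. The configuration in Lemma~\ref{lem:fork} is Baker's forked extended $S2$ cycle, and Lemma~\ref{lem:delta} is essentially \cite[Lemmas 3.7 and 3.12]{Baker}.

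\section{Preliminaries}

\subsection{Notation and standing assumptions}
A regular neighborhood is written $N(\cdot)$. We use freely that lens spaces and solid tori are irreducible, that an incompressible annulus in a solid torus is boundary parallel, and that a compact $3$-manifold contained in $S^3$ has torsion free first homology.

Let $K$ and $S$ be as in Theorem~\ref{thm:main}, with $K$ oriented in the direction of $\bdry S$. We take $\chi(S)$ maximal, so that $S$ is incompressible. We may assume that $K$ cannot be isotoped into the Heegaard torus. Then $S$ is not a disk, since otherwise $K$ would be trivial or the core of a Heegaard solid torus. Put
\[ \sigma=s+\chi(S). \]
We have
\begin{equation}\label{eq:sigma}
\sigma+\chi(S)>0,\qquad 2\sigma\ge s+1,\qquad \sigma\ge 2 .
\end{equation}
The first two inequalities restate the hypothesis. The third follows from the first unless $S$ is an annulus, and in that case $\sigma=s\ge2$.

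\subsection{Graphs of intersection}
Arrange that $\bdry S$ is transverse to all the meridians of $N(K)=K\times D^2$. When we form unions of pieces of $S$ with arcs of $K$, we extend $S$ radially to $K$.

Let $F\subset X$ be a sphere or torus which is transverse to $S$ and meets $N(K)$ in $t>0$ meridian disks. These disks are the \emph{vertices}, numbered by $\Z/t$ in their order along $K$. We write $K_{(k,l)}$ for the arc of $K$ from vertex $k$ to vertex $l$. The arcs $K_{(k,k+1)}$ lie alternately on the two sides of $F$, so $t$ is even.

The arcs of $S\cap F$ are the \emph{edges}. A \emph{$kl$-edge} is one that joins vertices $k$ and $l$. Each vertex has valence $s$. The components of $S$ cut along $F$ are the \emph{faces}, and the arcs in which they meet $\bdry S$ are their \emph{corners}. Each arc $K_{(k,k+1)}$ carries $s$ corners, which run along the tube around it. The oriented boundary of a face traverses every corner in the direction of $K$. All the corners of a face lie on one side of $F$, so every edge joins an odd vertex to an even vertex.

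A \emph{Scharlemann disk of length $p\ge1$} is a disk face with $p$ corners, all on the same arc $K_{(k,k+1)}$. An edge is \emph{essential} if it does not cut a disk off $S$. If all edges are essential, then every Scharlemann disk has length at least $2$.

\subsection{Thin position}
Thin position enters only through the following standard result, which is also the starting point of \cite{Baker}.

\begin{lemma}[Gabai]\label{lem:gabai}
Let $K$ be a knot in a lens space which cannot be isotoped into the Heegaard torus, and let $S$ be an incompressible Seifert surface for $K$. After an isotopy of $K$ and $S$, some Heegaard torus meets $K$ and has only essential edges.
\end{lemma}

The torus is a thick level of a thin position of $K$. The argument is in \cite[Section~4]{Gabai}, and the number of components of $\bdry S$ plays no role in it. See \cite[Proposition~2.1]{GordonT} for lens spaces and \cite{Rieck} for general Heegaard splittings.

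\subsection{Two lemmas about solid tori}

\begin{lemma}\label{lem:trivial}
Let $\tau$ be a properly embedded arc in a solid torus $W$, with exterior $H$. Suppose $H$ contains a properly embedded disk whose boundary crosses the meridian $\mu$ of $\tau$ at least once, and always in the same direction. Then $\tau$ is trivial.
\end{lemma}

\begin{proof}
The disk is nonseparating. Cutting $H$ along it gives a manifold $Y\subset W$ with torus boundary. In $H_1(H)=H_1(Y)\oplus\Z$ the class of $\mu$ has nonzero second coordinate. Since $H_1(H)/\langle\mu\rangle=H_1(W)$ is infinite, the map $H_1(Y)\to H_1(W)$ is nonzero, so $Y$ lies in no ball in $W$.

Push $Y$ into the interior of $W$. The torus $\bdry Y$ is compressible in $W$, and a compressing disk outside $Y$ would enclose $Y$ in a ball. Thus $Y$ is a solid torus and $H$ is a genus two handlebody. If attaching a $2$-handle to such a handlebody gives a solid torus, then the attaching curve meets the boundary of some properly embedded disk exactly once \cite{GordonP}. For the curve $\mu$, this disk shows that $\tau$ is trivial.
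\end{proof}

Now let $F$ be a Heegaard torus, $W$ one of its sides, and $A\subset F$ an essential annulus. Take $k\ge1$ arcs of $K\cap W$ with ends in $A$, and $k$ disk faces with corners on these arcs and edges in $A$. Let $N$ be a regular neighborhood in $W$ of the union of $A$, the arcs and the faces. The group $H_1(N,A)$ is presented by the $k\times k$ matrix which counts the corners of each face on each arc. If this group is finite, of order $p$, we call $N$ a \emph{block of order $p$ over $A$}. For example, a Scharlemann disk of length $p$ with edges in $A$ gives a block of order $p$.

\begin{lemma}\label{lem:block}
Let $N\subset W$ be a block of order $p>1$ over $A$.
\begin{enumerate}
\item The core of $A$ winds $p$ times around $W$, and $N$ is isotopic in $X$ to $W$.
\item A block over an annulus $A'$ which lies in $W-N$ is a product $A'\times I$. In particular it has order $1$ and cyclic fundamental group.
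\end{enumerate}
\end{lemma}

\begin{proof}
The frontier $B$ of a block is obtained from $A$ by adding $k$ tubes and compressing along $k$ curves. The curves have a nonsingular matrix of intersection numbers with the meridians of the tubes. So $B$ is connected, and hence an annulus.

Let $N^*$ and $A^*$ be the closures of $W-N$ and $\bdry W-A$. In the Mayer--Vietoris sequence
\[ H_2(W,\bdry W)\to H_1(B,\bdry B)\to H_1(N,A)\oplus H_1(N^*,A^*)\to H_1(W,\bdry W)=0, \]
the first map $\Z\to\Z$ is multiplication by the winding number $n\ge0$ of the core of $A$. Its cokernel has torsion, so $n\ne0$. Thus $B$ is incompressible and therefore boundary parallel. The product region is not $N$, so it is $N^*$, and $n=p$. This proves (1).

In (2) the annulus $A'$ is parallel to $A$, so the frontier of the second block is boundary parallel too. The product region carries only the subgroup $pH_1(W)$, whereas $N$ carries all of $H_1(W)$. So the product region is the side that does not contain $N$.
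\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Section~\ref{sec:count} shows that there are at least $\sigma$ Scharlemann disks. In Section~\ref{sec:two} we choose a Heegaard torus with essential edges and as few vertices as possible. The count settles the case of two vertices at once. Otherwise some arc of $K$ carries at least $\sigma/2$ Scharlemann disks, all of the same length $p$. In Sections~\ref{sec:three} ($p\ge3$) and~\ref{sec:p2} ($p=2$) we enclose this arc in a Heegaard solid torus which meets $K$ in one trivial arc and contains many edges. Cutting $S$ along these edges leaves a disk, and Lemma~\ref{lem:trivial} then shows that the rest of $K$ is a trivial arc as well.

\section{Counting Scharlemann disks}\label{sec:count}

Let $F$ be a sphere or torus as above. Suppose that an edge in the oriented boundary of a face $f$ leads from a corner on $K_{(k,k+1)}$ to a corner on $K_{(l,l+1)}$. Its \emph{drop} in $f$ is the residue of $k-l$ modulo $t$, taken in $\{0,2,\dots,t-2\}$. Define
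\[ w(f)=\frac1t\,(\text{the sum of the drops of the edges of }f). \]
This is a nonnegative integer, because the drops around each component of $\bdry f$ add up to $0$ modulo $t$.

\begin{lemma}\label{lem:count}
Suppose that no circle of $S\cap F$ bounds a disk in $S$. Then
\[ \sum_{f}\bigl(\chi(f)-w(f)\bigr)=\sigma . \]
Each Scharlemann disk contributes $1$ to this sum, and every other face contributes at most $0$. In particular there are at least $\sigma$ Scharlemann disks.
\end{lemma}

\begin{proof}
In the face on its other side, the edge above leads from $K_{(l-1,l)}$ to $K_{(k+1,k+2)}$. Its two drops therefore add up to $t-2$. There are $E=st/2$ edges, so $\sum w(f)=E(t-2)/t=E-s$. Also $\sum\chi(f)=\chi(S)+E$, and the formula follows. A face contributes a positive amount exactly when it is a disk and all its drops vanish. Every disk face has a corner, so these are the Scharlemann disks.
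\end{proof}

\begin{lemma}\label{lem:sphere}
A sphere $F$ that meets $K$ has at least $\sigma-1$ inessential edges.
\end{lemma}

\begin{proof}
If some circle of $S\cap F$ bounds a disk in $S$, compress $F$ along an innermost such disk and keep a component that meets $K$. This only discards edges. So we may assume that Lemma~\ref{lem:count} applies. Distinct Scharlemann disks of length $1$ give distinct inessential edges. It therefore suffices to show that at most one Scharlemann disk is longer.

Suppose $f$ has length $p\ge2$ and corners on the arc $\kappa$. Then $N=N(F\cup\kappa\cup f)$ has $H_1(N)=\Z/p$, so $\bdry N$ consists of spheres. Each bounds a ball in $X$, which cannot contain $N$. Hence $H_1(N)=H_1(X)$ and $p=r\ge s$. Thus $f$ uses every corner on $\kappa$, and a second such disk would lie on a different arc. Adding that arc and disk to $N$ would give $H_1(X)=\Z/r\oplus\Z/r$ in the same way, which is false.
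\end{proof}

\section{Two Scharlemann arcs}\label{sec:two}

\subsection{The choice of torus}
By Lemma~\ref{lem:gabai} there are Heegaard tori that meet $K$ and have only essential edges. Among them choose $T$ with the fewest vertices, say $t$, and then with the fewest circles in $S\cap T$. Let $X^+$ and $X^-$ be its sides. Vertices, edges and faces now refer to $T$.

No circle of $S\cap T$ bounds a disk in $S$. For otherwise compress $T$ along an innermost such disk. One component of the result is a sphere, which misses $K$ by Lemma~\ref{lem:sphere} since $\sigma\ge2$. So there is another component. It is a Heegaard torus with the same vertices and edges as $T$ and with fewer circles, contrary to the choice of $T$.

Thus Lemma~\ref{lem:count} gives at least $\sigma>s/2$ Scharlemann disks. Each has at least two corners, so no single arc of $K$ carries them all.

\begin{prop}\label{prop:t2}
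If $t=2$, then $K$ has bridge number at most $1$.
\end{prop}

\begin{proof}
Both arcs of $K$ carry Scharlemann disks, so both are trivial by Lemma~\ref{lem:trivial}.
\end{proof}

From now on $t\ge4$. Suppose $\Gamma\subset T$ is a connected graph which does not lie in a disk and which misses some essential simple closed curve. The union of $N(\Gamma)$ with its complementary disks is then an essential annulus, which we denote by $A(\Gamma)$. Disjoint graphs of this kind have disjoint annuli.

\begin{lemma}\label{lem:twoarcs}
The graph formed by the edges of a Scharlemann disk does not lie in a disk of $T$. Exactly one arc $K_{(k,k+1)}$ on each side of $T$ carries Scharlemann disks. These two arcs have no common vertex.
\end{lemma}

\begin{proof}
Suppose a Scharlemann disk $f$ of length $p$ on the arc $\kappa$ had its edges in a disk $D\subset T$. Then a neighborhood of $D\cup\kappa\cup f$ would be a submanifold of a solid torus with first homology $\Z/p$, which is impossible.

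Scharlemann disks on two different arcs on the same side would have disjoint graphs. They would give disjoint blocks of order greater than $1$, contrary to Lemma~\ref{lem:block}(2). At least two arcs carry Scharlemann disks, so there is exactly one on each side.

Suppose these are $K_{(k-1,k)}$ and $K_{(k,k+1)}$. Every Scharlemann disk then has at least two edges at vertex $k$. No edge belongs to two Scharlemann disks, since $k-1\ne k+1$ in $\Z/t$. Hence $2\sigma\le s$, contradicting \eqref{eq:sigma}.
\end{proof}

\subsection{Clusters}
Consider either of the two arcs of Lemma~\ref{lem:twoarcs}, and number the vertices so that it is $K_{(1,2)}$. Write
\[ \alpha=K_{(0,1)},\qquad \beta=K_{(2,3)} . \]
A face adjacent to a Scharlemann disk on $K_{(1,2)}$ has corners on both $\alpha$ and $\beta$, so it is not itself a Scharlemann disk. Form a bipartite graph whose nodes are the Scharlemann disks on $K_{(1,2)}$ and the faces adjacent to them, with one link for each edge of these Scharlemann disks. A \emph{cluster} is the union of the faces in one component of this graph. Distinct clusters on $K_{(1,2)}$ are disjoint in $S$.

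A cluster is \emph{good} if its graph is a tree and each of its faces $h$, other than the Scharlemann disks, has the following form:
\begin{quote}
$h$ is a disk, all its corners lie on $\alpha$ and $\beta$, and each of its $12$-edges belongs to a Scharlemann disk.
\end{quote}
Around such a face, the $12$-edges lead from $\alpha$ to $\beta$ and the $03$-edges lead from $\beta$ to $\alpha$, so these two kinds alternate. The remaining edges are $01$-edges and $23$-edges. A good cluster is thus a disk in $S$, and the edges in its boundary are $01$-, $23$- and $03$-edges.

\begin{lemma}\label{lem:clusters}
The two arcs together have at least $\sigma$ good clusters.
\end{lemma}

\begin{proof}
Let $h$ be a face which shares $d\ge1$ edges with Scharlemann disks on $K_{(1,2)}$. Each of these edges has drop $t-2$ in $h$. Between one such edge and the next, $\bdry h$ has to return from $\beta$ to $\alpha$, which requires a total drop of at least $2$. Hence $w(h)\ge d$ and
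\[ \chi(h)-w(h)\le 1-d . \]
If equality holds, then $h$ is a disk and each return consists of one drop of $2$ and otherwise drops of $0$. So $h$ has the form displayed above.

The contribution of a cluster to the sum in Lemma~\ref{lem:count} is therefore at most the number of nodes minus the number of links in its graph. So it is at most $1$, and it equals $1$ only if the cluster is good. The same holds for the other arc. No face lies in two clusters, and a face in no cluster contributes at most $0$.
\end{proof}

We now fix the notation so that $K_{(1,2)}$ lies in $X^-$ and has $m\ge\sigma/2$ good clusters. From here on, ``good cluster'' means one of these $m$. By \eqref{eq:sigma},
\begin{equation}\label{eq:m}
\chi(S)+2m>0,\qquad 4m>s,\qquad 2(s-3m)\le(4\sigma-2)-3\sigma=\sigma-2 .
\end{equation}
Fix also a Scharlemann disk in $X^+$. Let $N^+\subset X^+$ be its block, which has order greater than $1$, and let $c^+\subset T$ be an essential cycle of its edges. By Lemma~\ref{lem:twoarcs} its arc is neither $\alpha$ nor $\beta$, so its edges miss the vertices $0,1,2,3$.

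All the $12$-edges lie in one essential annulus. By Lemma~\ref{lem:block}(1), the Scharlemann disks on $K_{(1,2)}$ therefore have a common length $p\ge2$.

\subsection{Finding the bridge position}
Both of the remaining cases use the next two lemmas.

\begin{lemma}\label{lem:empty}
Let $\Omega\subset T$ be a disk whose boundary misses the vertices and meets $S$ transversely in at most $2(s-3m)$ points. Then $\Omega$ contains no vertex.
\end{lemma}

\begin{proof}
Otherwise the sphere $\bdry N(\Omega)$ meets $K$. Each of its edges is either a parallel copy of an edge contained in $\Omega$, and so is essential, or passes over a point of $\bdry\Omega\cap S$. By \eqref{eq:m} at most $\sigma-2$ of its edges are inessential. This contradicts Lemma~\ref{lem:sphere}.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $J$ be $K_{(1,2)}$ or $K_{(0,3)}$. Let $\Gamma$ consist of the vertices on $J$ and all edges between them. Suppose that $\Gamma$ is connected, put $P=A(\Gamma)$, and suppose the following.
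\begin{enumerate}
\item There are disjoint disks $C_1,\dots,C_m\subset S$, each a union of faces, and each with at least three edges in its boundary. Every such edge lies in $\Gamma$, and the face beyond it has a corner outside $J$.
\item The only vertices in $P$ are those of $\Gamma$.
\item A regular neighborhood $V$ of the union of $P$, $J$ and some of the faces in the $C_i$ is a Heegaard solid torus which meets $K$ in a trivial arc.
\end{enumerate}
Then $K$ has bridge number at most $1$.
\end{lemma}

\begin{proof}
The closure of $S-\bigcup C_i$ has Euler characteristic at least $\chi(S)+2m>0$. So it has a disk component $D$. As $S$ is connected, $D$ meets some $C_i$ along an edge, and hence contains a corner outside $J$.

The boundary of $D$ lies in $P\cup\bdry N(K)$. The disk $D$ contains no circle of $S\cap T$ and none of the faces used to build $V$. By (2), $D\cap P$ consists of edges and initial segments of edges. Thus $D\cap V$ is a neighborhood of a graph in $D$, each component of which meets $\bdry D$. It follows that the closure of $D-V$ is a union of disks.

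Let $W$ be the solid torus complementary to $V$. These disks are properly embedded in the exterior of the arc $K\cap W$ in $W$. At least one of them runs along that arc, and it does so always in the direction of $K$. By Lemma~\ref{lem:trivial}, $K\cap W$ is trivial.
\end{proof}

\section{The case $p\ge3$}\label{sec:three}

\begin{prop}\label{prop:p3}
If $p\ge3$, then $K$ has bridge number at most $1$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:finish} with $J=K_{(1,2)}$. Let $C_1,\dots,C_m$ be Scharlemann disks on $J$. Then (1) holds, since the faces adjacent to them have corners on $\alpha$.

The graph $\Gamma$ has at least $3m$ edges, so at most $s-3m$ other edges end at each of its two vertices. By Lemma~\ref{lem:empty} the complementary disks of $N(\Gamma)$ contain no vertices. This gives (2).

Let $V=N(P\cup J\cup C_1)$. It is a Heegaard solid torus by Lemma~\ref{lem:block}(1). The component of $S\cap V$ containing $C_1$ is a slightly larger disk, so $K\cap V$ is trivial by Lemma~\ref{lem:trivial}. This gives (3).
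\end{proof}

\section{The case $p=2$}\label{sec:p2}

\subsection{M\"obius bands}
Let $f$ be a Scharlemann bigon on $K_{(1,2)}$. Its two corners are traversed in the same direction, so $M=f\cup K_{(1,2)}$ is a M\"obius band in $X^-$. Its boundary $c$ is an essential curve in $T$ through the vertices $1$ and $2$, disjoint from $c^+$. We need two facts.
\begin{itemize}
\item[(M1)] $N(M)$ is a Heegaard solid torus which meets $K$ in a trivial arc.
\item[(M2)] Every corner on $K_{(1,2)}$, other than those of $f$, has its two ends on opposite sides of $c$.
\end{itemize}
The first follows from Lemmas~\ref{lem:block}(1) and~\ref{lem:trivial}. For the second, such a corner picks out a side of $M$ along the spanning arc $K_{(1,2)}$. If this agreed at both ends with one side of $c$ in $T$, then $M$ would be two-sided in the orientable manifold $X$.

\begin{lemma}\label{lem:extended}
The faces across the two edges of $f$ are not both bigons.
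\end{lemma}

\begin{proof}
Suppose they are. Joined along $\alpha$ and $\beta$, they form an annulus in $X^+$, bounded by $c$ and a curve through the vertices $0$ and $3$. By Lemma~\ref{lem:block}(1) applied to $N^+$, the curve $c$ is homotopically nontrivial in $X^+$. So the annulus is parallel to an annulus $B\subset T$, across a solid torus $U\subset X^+$.

Let $V=N(M\cup U)$. Since $U$ collapses to $c$, (M1) shows that $\bdry V$ is a Heegaard torus. It meets $K$ once near each vertex on $B$ other than $1$ and $2$. So it has at least $2$ and at most $t-2$ vertices. We show that its edges are essential, which contradicts the choice of $T$.

The surface $S\cap V$ is a regular neighborhood in $S$ of the union of $f$, the faces in $U$ (including the two bigons), and the segments of $\bdry S$ over $K_{(0,3)}$. Let $e$ be an edge in $B$ which is not an edge of $f$. An arc of $S\cap\bdry V$ runs beside $e$, on its $X^-$ side. At an end of $e$ on a vertex other than $1$ and $2$, this arc ends too.

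At an end of $e$ on vertex $1$, the arc turns and follows a corner on $K_{(1,2)}$. By (M2) it reaches vertex $2$ outside $B$. It then follows a corner on $\beta$ outside $U$, and ends just past vertex $3$. Symmetrically, from an end of $e$ on vertex $2$ it follows $\bdry S$ backwards and ends just past vertex $0$.

By (M2) again, every corner on $\alpha$ or $\beta$ outside $U$ is reached in this way, so we have accounted for all the endpoints of arcs of $S\cap\bdry V$. Each such arc is thus obtained from an edge of $T$ by sliding its ends along $\bdry S$. Hence it is essential.
\end{proof}

\subsection{A fork}
The curves $c$ and $c^+$ cut $T$ into two annuli. A good cluster has a $03$-edge, so the vertices $0$ and $3$ lie in the same annulus. We call it the \emph{inner} annulus. It contains all the $01$-edges and $23$-edges.

\begin{lemma}\label{lem:fork}
Every good cluster has at least three boundary edges. Some good cluster consists of one Scharlemann bigon, one other bigon and one trigon.
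\end{lemma}

\begin{proof}
A good cluster with $k$ Scharlemann bigons has $2k$ edges of type $12$, and hence $2k$ boundary edges of type $03$. If it had only two boundary edges, it would consist of three bigons, contrary to Lemma~\ref{lem:extended}.

Match the $03$-edges of each good cluster with its $2k$ corners on $K_{(1,2)}$. Match each $01$-edge or $23$-edge with the corner on $K_{(1,2)}$ that shares an endpoint with it. Such a corner does not belong to a Scharlemann disk. By (M2) it has only one end in the inner annulus, so it is used only once. The good clusters therefore have at most $s<4m$ boundary edges in all. So one of them has exactly three, and it has the stated form.
\end{proof}

Fix such a cluster, with Scharlemann bigon $f$, second bigon $R$ and trigon $Q$. From now on $M$, $c$ and the inner annulus are those defined by this $f$. Reversing the orientation of $K$ interchanges the roles of $\alpha$ and $\beta$, so we may assume that $Q$ has two corners on $\beta$. Listing corners and edges in order,
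\[ \bdry R=\alpha\,e_2\,\beta\,e_1,\qquad \bdry Q=\alpha\,e_3\,\beta\,e_4\,\beta\,e_5 . \]
Here $e_2$ and $e_3$ are the $12$-edges that form $c$, $e_4$ is a $23$-edge, and $e_1$ and $e_5$ are $03$-edges.

Let $J=K_{(0,3)}$. The graph $\Gamma$ of Lemma~\ref{lem:finish} contains these five edges, so it is connected. The annulus $P=A(\Gamma)$ is disjoint from $N^+$ and contains all edges of all good clusters.

\begin{lemma}\label{lem:delta}
The curve $e_1\cup e_5$ bounds a disk $\Delta\subset P$. A corner on $\alpha$ which ends in the interior of the inner annulus at vertex $1$ begins in the interior of $\Delta$ at vertex $0$.
\end{lemma}

\begin{proof}
The arcs $\alpha,\beta$ and the faces $R,Q$ form a block over $P$ disjoint from $N^+$. By Lemma~\ref{lem:block}(2) its fundamental group is cyclic. To compute this group, contract the tree $e_1\cup e_2\cup e_4$. Then $e_3$ becomes a generator $z$ of $\pi_1P$. Also $e_5=z^{\epsilon}$ with $\epsilon\in\{0,\pm1\}$, because $e_1\cup e_5$ is a simple closed curve in $P$. The face $R$ gives $\alpha=\beta^{-1}$, so the group is
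\[ \langle z,\beta\mid \beta^{-1}z\beta^{2}z^{\epsilon}\rangle . \]
If $\epsilon=\pm1$, sending $z$ to a transposition and $\beta$ to a $3$-cycle maps it onto the symmetric group on three letters. Hence $\epsilon=0$, and $\Delta$ exists.

The essential curve $c$ misses $\bdry\Delta$, so it misses $\Delta$. Therefore $e_4$ lies outside $\Delta$. The corners of $R$ and $Q$ cut the tube around $\beta$ into three rectangles. The one which meets $\Delta$ at vertex $3$ lies between the corner from $e_2$ to $e_1$ and the corner from $e_4$ to $e_5$. At vertex $2$ it fills the gap between $e_2$ and $e_4$ that does not contain $e_3$, and this gap lies in the inner annulus.

So the side of $R$ that faces $\Delta$ along $e_1$ faces the inner annulus along $e_2$. The corners of $R$ and $Q$ cut the tube around $\alpha$ into two rectangles. The one on this side of $R$ joins the whole $\Delta$ side of vertex $0$ to the whole inner side of vertex $1$.
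\end{proof}

\begin{lemma}\label{lem:threecorners}
Every good cluster has at least two corners on $\alpha$ and at least three on $\beta$.
\end{lemma}

\begin{proof}
Each $12$-edge of the cluster is preceded by a corner on $\alpha$ and followed by one on $\beta$. So we need only consider the corners on $\beta$ of a cluster with one Scharlemann bigon. If there were just two, then by Lemma~\ref{lem:extended} the cluster would have a face with one corner on $\beta$ and $a\ge2$ corners on $\alpha$. This face and $Q$ would form a block over $P$ of order $2a-1>1$, disjoint from $N^+$. That contradicts Lemma~\ref{lem:block}(2).
\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{lem:novertices}
The only vertices in $P$ are $0$, $1$, $2$ and $3$.
\end{lemma}

\begin{proof}
Any other vertex in $P$ lies in a complementary disk $\Omega$ of $N(\Gamma)$. Let $n_k$ be the number of edges that join vertex $k\in\{0,1,2,3\}$ to vertices in $\Omega$. Then $|\bdry\Omega\cap S|=n_0+n_1+n_2+n_3$. The corners of good clusters end on edges of $\Gamma$, so Lemma~\ref{lem:threecorners} gives
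\[ n_0,\,n_1\le s-2m<s/2,\qquad n_2,\,n_3\le s-3m . \]
Every vertex in $\Omega$ has valence $s$, and every edge joins vertices of opposite parity. Hence $n_0+n_2\equiv n_1+n_3 \pmod s$. Both sums are less than $s$, so they have a common value $n$. By Lemma~\ref{lem:empty} it suffices to prove that $n\le s-3m$.

If $\Omega$ is outside the inner annulus, then $n_0=0$ and $n=n_2\le s-3m$. If $\Omega\subset\Delta$, then $n_1=0$ and $n=n_3\le s-3m$. In particular there are no vertices inside $\Delta$, so every edge in $\Delta$ is a $03$-edge.

Finally let $\Omega$ lie anywhere in the inner annulus. Consider one of the $n_1$ edges from vertex $1$ into $\Omega$, and let $h$ be the face in $X^+$ that contains it. The edge is not in $\Gamma$, so $h$ is not in a good cluster. In $\bdry h$ the edge is preceded by a corner on $\alpha$. By Lemma~\ref{lem:delta}, that corner is preceded by an edge in $\Delta$. In this way we find $n_1$ distinct $03$-edges that belong to no good cluster. Thus at least $3m+n_1$ of the edges at vertex $3$ lie in $\Gamma$, and $n=n_1+n_3\le s-3m$.
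\end{proof}

\begin{prop}\label{prop:p2}
If $p=2$, then $K$ has bridge number at most $1$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:finish} with $J=K_{(0,3)}$, taking the good clusters for $C_1,\dots,C_m$. Each has at least three boundary edges by Lemma~\ref{lem:fork}. Every boundary edge has an end at vertex $0$ or $3$. The face beyond it lies in $X^-$, so its corner at that end is outside $J$. This gives (1), and Lemma~\ref{lem:novertices} gives (2).

Let $V=N(P\cup J\cup f\cup R\cup Q)$. Collapse $P$ onto $c\cup e_4\cup\Delta$. Then collapse $Q$ from its free edge $e_4$, next $\Delta$ from $e_5$, and last $R$ from $e_1$. By Lemma~\ref{lem:novertices}, none of these collapses removes a point of $K$. What remains is $M\cup\alpha\cup\beta$. After shrinking $\alpha$ and $\beta$ along $K$, we see that an isotopy of $X$ preserving $K$ carries $V$ to $N(M)$. Now (M1) gives (3).
\end{proof}

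Propositions~\ref{prop:t2}, \ref{prop:p3} and~\ref{prop:p2} cover all cases. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:baker}.

\end{document}
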